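\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GG}{\overline{\mathcal{G}^N}}
\newcommand{\GGo}{\mathcal{G}^N}

\numberwithin{equation}{section} \numberwithin{theorem}{section}

\title{Multilevel Dyson Brownian motions via monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorin and Shkolnikov that the stochastic differential
equation of multilevel Dyson Brownian motion has a unique weak solution for every $\beta>2$. The
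proof rests on two inequalities: the drift of each level is monotone once the level below is
frozen, and the inverse gaps have a time-integrated moment of order larger than one. No analysis
of collisions is needed. The solution turns out to be strong, and it may start anywhere in the
closed Gelfand--Tsetlin cone. The same argument gives the diffusive limit of the multilevel Jack
dynamics for all $\beta>2$, which Gorin and Shkolnikov proved for $\beta\ge4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}
The Hermite ensemble with parameter $\beta=2\theta$ is the law on $x_1<\dots<x_N$ with density
proportional to $\prod_{i<j}(x_j-x_i)^{\beta}\prod_i e^{-x_i^2/2}$. It has an extension in time,
Dyson Brownian motion (DBM). It also has an extension in the rank, the $\beta$ corners process,
which for $\beta=1,2,4$ records the spectra of the nested top-left submatrices of a Gaussian
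matrix. The corners process lives on the Gelfand--Tsetlin cone
\[
 \GGo=\bigl\{z=(z^k_i)_{1\le i\le k\le N}:\ z^k_m<z^{k-1}_m<z^k_{m+1}
 \text{ for }1\le m<k\le N\bigr\}\subset\rr^{n},\qquad n=\tfrac{N(N+1)}2 .
\]
We call $z^k=(z^k_1,\dots,z^k_k)$ the $k$-th level of $z$ and write $\GG$ for the closure of $\GGo$.

For $\beta=2$, Warren \cite{W} joined the two extensions in one process by reflecting each level
off the level below. Gorin and Shkolnikov \cite{GS} found the analogue for $\beta>2$. Their
\emph{multilevel Dyson Brownian motion} solves
\begin{equation}\label{eq_SDE}
 \dd X^k_i(t)=b^k_i(X(t))\,\dd t+\dd W^k_i(t),\qquad
 b^k_i(z)=\sum_{m=1}^{k-1}\frac{\theta-1}{z^k_i-z^{k-1}_m}-\sum_{j\ne i}\frac{\theta-1}{z^k_i-z^k_j},
\end{equation}
for $1\le i\le k\le N$, where $W$ is a standard Brownian motion in $\rr^n$. The drift is singular
on the boundary of the cone, and for $1<\theta<2$ the process does hit the boundary. The main
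theorem on this equation, \cite[Theorems 1.2 and 4.1]{GS}, says that for every $\theta>1$ and every
starting point in $\GGo$ it has a unique weak solution with values in $\GG$. The purpose of this
article is to prove that theorem in a simpler way.

\subsection{Our results}
The new proof gives somewhat more than the original statement.

\begin{theorem}\label{thm_main}
Let $N\in\nn$ and $\theta>1$. For every initial distribution on $\GG$, the system \eqref{eq_SDE}
has a weak solution with values in $\GG$, and pathwise uniqueness holds among such solutions.
Consequently, the solution is strong and its law is unique.
\end{theorem}

In \cite{GS}, equation \eqref{eq_SDE} arises from a Markov chain $(\lambda^1,\dots,\lambda^N)$ on
interlacing Young diagrams, whose rates are built from Jack polynomials. We recall its definition
in Section \ref{sec_conv}. Its diffusive rescaling is
\[
 (Y_\eps)^k_i(t)=\eps^{1/2}\Bigl(\lambda^k_{k+1-i}\Bigl(\frac{t}{\theta\eps}\Bigr)-\frac t\eps\Bigr),
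 \qquad 1\le i\le k\le N .
\]

\begin{theorem}\label{thm_conv}
Let $\theta>1$ and let $Y_\eps(0)$ converge in law to a distribution $\nu$ on $\GG$ as
$\eps\downarrow0$. Then $Y_\eps$ converges in law, in the Skorokhod space $D([0,\infty),\rr^n)$,
to the solution of \eqref{eq_SDE} with initial distribution $\nu$.
\end{theorem}

For $\theta\ge2$ and $\nu(\GGo)=1$ this is \cite[Theorem 5.2]{GS}, and the extension to all
$\theta>1$ was conjectured there. The proof of Theorem \ref{thm_main} is contained in Section
\ref{sec_main} and makes no use of the Markov chain. Neither proof relies on a result of \cite{GS}.

\subsection{Our methods}
The proof in \cite{GS} cuts time into random intervals on which particles come close only in
disjoint pairs. On each interval a Girsanov transform turns the system into independent Bessel
and Brownian blocks. This yields a solution up to the first triple collision. Six types of triple
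collisions are then excluded by further changes of measure, Lyapunov functions and time changes.

Budway and Shkolnikov \cite{BS} later gave a second construction for all $\theta>1$. They verify a
Fokker--Planck equation, using the intertwining of \cite{RS} and estimates on the Dixon--Anderson
density, and apply the superposition principle. Their theorem concerns $\theta$-Gibbs initial
distributions, in which the lower levels have a prescribed density given the top one, and it
gives uniqueness among solutions with prescribed fixed time distributions. For arbitrary starting
points we know of no earlier proof other than that of \cite{GS}.

\medskip

We never need to know which collisions occur. \emph{Uniqueness} comes from the observation that
$b^k$ is a monotone function of level $k$ when level $k-1$ is frozen, even though the particles of
level $k$ attract each other. So the distance between two solutions on level $k$ cannot grow if
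they agree on level $k-1$. \emph{Existence} comes from truncating the gaps between neighboring
particles at $\eps$ and letting $\eps\downarrow0$. The only estimate required is an $L^p$ bound
on the inverse gaps for some $p>1$, and it follows from It\^o's formula for the power $2-p$ of the
gaps.

\medskip

Several ingredients have a history. Proceeding level by level is the idea behind Warren's
construction. Monotonicity of the drift is the basis of the treatment of single level DBM by
C\'epa and L\'epingle \cite{CL}; how to carry their method over to \eqref{eq_SDE} was left open in
\cite{GS}. We prove monotonicity with the classical partial fraction expansion attached to
interlacing sequences, which also underlies Anderson's evaluation of the Selberg integral
\cite{And}. A related convexity property, for the energy of the lower levels of a corners process
with frozen \emph{top} level, was proved by Petrov and Xu \cite{PX}. Concave powers are standard
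test functions for Bessel processes, and inverse moments of gaps are central in \cite{BS}, where
they are estimated from the explicit Gibbs densities.

\subsection{Further developments and open problems}
The article \cite{GS} also proves tightness of $Y_\eps$ for $0<\theta\le1$, and it uses identities
for Jack polynomials to describe the fixed time and fixed level marginals of the limit points. We
do not reprove those results. By Theorem \ref{thm_conv}, what is proved there about limit points
holds for the solution of \eqref{eq_SDE} whenever $\theta>1$. For $\theta<1$ the drift changes
sign and both of our inequalities fail. It would be interesting to find a substitute for them in
that range.

\section{Existence and uniqueness for multilevel DBM}\label{sec_main}

From now on $N\ge2$ and $c=\theta-1>0$. When a level $k\ge2$ is fixed, we write $x=z^k$ and
$y=z^{k-1}$. The \emph{gaps of level $k$} are the linear functions
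\[
 l_m=y_m-x_m,\qquad r_m=x_{m+1}-y_m,\qquad 1\le m\le k-1 .
\]
Thus $\GGo$ is the set where all gaps are positive. A generic gap is denoted by $g$.

A solution of \eqref{eq_SDE} is a continuous $\GG$-valued process $X$, adapted to a filtration in
which $W$ is a Brownian motion, such that $b(X)$ is locally integrable in time and
$X(t)=X(0)+\int_0^tb(X(u))\,\dd u+W(t)$. Every gap of a solution is a continuous semimartingale
with quadratic variation $2t$. By the occupation times formula \cite[Chapter VI, (1.6)]{RY},
almost surely
\begin{equation}\label{eq_interior}
 X(t)\in\GGo\quad\text{for Lebesgue almost every }t .
\end{equation}
In particular, it does not matter how $b$ is defined on the boundary of the cone.

We deduce Theorem \ref{thm_main} from three propositions, which are proved in the subsections
below. The first is the monotonicity.

\begin{proposition}\label{prop_mono}
If $x,\tilde x\in\rr^k$ both strictly interlace with the same $y\in\rr^{k-1}$, then
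\[
 \bigl\langle x-\tilde x,\ b^k(x,y)-b^k(\tilde x,y)\bigr\rangle\le0 .
\]
\end{proposition}

To state the second, group the terms of the drift as
\begin{equation}\label{eq_paired}
 b^k_i=\sum_{m=1}^{i-1}\Bigl(\frac c{x_i-y_m}-\frac c{x_i-x_m}\Bigr)
      -\sum_{m=i}^{k-1}\Bigl(\frac c{y_m-x_i}-\frac c{x_{m+1}-x_i}\Bigr).
\end{equation}
Each denominator is a sum of consecutive gaps of level $k$. Replacing every gap $g$ in these sums by
$\hat g=\max(g,\eps)$ gives a bounded Lipschitz vector field $b_\eps$ on all of $\rr^n$. Set
\begin{equation}\label{eq_h}
 h_1=0,\qquad h_k=\max\{1/\hat g:\ g\text{ is a gap of one of the levels }2,\dots,k\}.
\end{equation}
Then $h_{k-1}\le h_k\le1/\eps$ and $b^k_\eps=O(h_k)$. Here and below, the constants in $O(\cdot)$
depend only on $N$ and $\theta$. Constants denoted by $C$ may also depend on a time horizon $T$.

\begin{proposition}\label{prop_gaps}
Let $X_\eps$ solve $\dd X_\eps=b_\eps(X_\eps)\,\dd t+\dd W$ with $X_\eps(0)\in\GG$. There is $p>1$
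such that
\begin{equation}\label{eq_moment}
 \sup_\eps\ \ev\int_0^T h_N(X_\eps(t))^p\,\dd t<\infty\qquad\text{for every }T>0 .
\end{equation}
\end{proposition}

The third is a routine passage to the limit. We allow general drifts and noises in it, so that it
can be used again in Section \ref{sec_conv}.

\begin{proposition}\label{prop_limit}
For small $\eps>0$ let $X_\eps(t)=X_\eps(0)+\int_0^tB_\eps(X_\eps(u))\,\dd u+M_\eps(t)$ be adapted to
a filtration in which $M_\eps$ is a c\`adl\`ag martingale. Assume \eqref{eq_moment} and, as
$\eps\downarrow0$:
\begin{enumerate}[(a)]
\item $X_\eps(0)$ converges in law to $\nu$, $M_\eps$ converges in law to a standard Brownian
motion, and $\sup_\eps\ev|M_\eps(t)|^2<\infty$ for each $t$;
\item $B_\eps=O(h_N)$, and $B_\eps(z_\eps)\to b(z)$ whenever states $z_\eps$ of $X_\eps$ converge to a
point $z\in\GGo$.
\end{enumerate}
Then every sequence $\eps\downarrow0$ has a subsequence along which $X_\eps$ converges in law to a
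solution of \eqref{eq_SDE} with initial distribution $\nu$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Start the processes of Proposition \ref{prop_gaps} from the given distribution. Since $b_\eps=b$
where all gaps exceed $\eps$, Proposition \ref{prop_limit} applies with $B_\eps=b_\eps$ and
$M_\eps=W$. This gives a weak solution.

Let $X$ and $\tilde X$ be solutions with the same initial value and the same Brownian motion. Then
$X^1=\tilde X^1$, because $b^1=0$. Suppose that $X^{k-1}=\tilde X^{k-1}$. The difference
$X^k-\tilde X^k$ is absolutely continuous, and \eqref{eq_interior} and Proposition \ref{prop_mono}
give
\[
 |X^k(t)-\tilde X^k(t)|^2
 =2\int_0^t\bigl\langle X^k-\tilde X^k,\ b^k(X^k,X^{k-1})-b^k(\tilde X^k,X^{k-1})\bigr\rangle\,\dd u\le0 .
\]
By induction $X=\tilde X$.

By the Yamada--Watanabe theorem \cite[Section 5.3.D]{KS}, weak existence and pathwise uniqueness
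imply strong existence and uniqueness in law. The constraint $X\in\GG$ does not affect that
theorem, whose proof couples two solutions without changing the law of either.
\end{proof}

\subsection{Proof of Proposition \ref{prop_mono}}
The points $x$ with $x_1<y_1<x_2<\dots<y_{k-1}<x_k$ form a convex set. It therefore suffices to show
that $\sum_{i,j}\xi_i\xi_j\,\partial_{x_j}b^k_i\le0$ on this set for all $\xi\in\rr^k$.
Differentiating \eqref{eq_SDE} gives
\begin{equation}\label{eq_form}
 -\frac1c\sum_{i,j}\xi_i\xi_j\,\partial_{x_j}b^k_i
 =\sum_iD_i\,\xi_i^2+2\sum_{i<j}\frac{\xi_i\xi_j}{(x_i-x_j)^2},
\end{equation}
where $D_i=\sum_m(x_i-y_m)^{-2}-\sum_{j\ne i}(x_i-x_j)^{-2}$. Consider the partial fraction expansion
\[
 F(u)=\frac{\prod_m(u-y_m)}{\prod_j(u-x_j)}=\sum_{j=1}^k\frac{w_j}{u-x_j},\qquad
 w_j=\frac{\prod_m(x_j-y_m)}{\prod_{i\ne j}(x_j-x_i)} .
\]
By interlacing, the numerator and the denominator of $w_j$ both have $k-j$ negative factors, so
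$w_j>0$. Put $F_i(u)=(u-x_i)F(u)$. The product form of $F$ shows that $D_i=-(\log F_i)''(x_i)$. The
sum form shows that $F_i(x_i)=w_i$ and $F_i''(x_i)=-2\sum_{j\ne i}w_j(x_i-x_j)^{-2}$. Hence
\[
 D_i=\Bigl(\frac{F_i'(x_i)}{F_i(x_i)}\Bigr)^2-\frac{F_i''(x_i)}{F_i(x_i)}
 \ \ge\ 2\sum_{j\ne i}\frac{w_j/w_i}{(x_i-x_j)^2}.
\]
It follows that \eqref{eq_form} is at least
\[
 \sum_{i<j}\frac2{(x_i-x_j)^2}\Bigl(\frac{w_j}{w_i}\,\xi_i^2+\frac{w_i}{w_j}\,\xi_j^2+\xi_i\xi_j\Bigr).
\]
Each bracket is nonnegative, since its first two terms add up to at least $2|\xi_i\xi_j|$. \qed

\subsection{Proof of Proposition \ref{prop_gaps}}\label{sec_gaps}
Fix a level $k\ge2$. Let $s=\min(c/4,1/2)$ and $p=1+s$. All sums over $g$ run over the gaps of level
$k$. We will bound the $p$-th moment of $h_k$ in terms of that of $h_{k-1}$.

\medskip
\noindent\textbf{Step 1: The leading part of the drift.}
A particle cannot be close to both of its neighbors on the level below unless that level has a
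small gap. Precisely,
\begin{equation}\label{eq_sep}
 \max(\hat r_{m-1},\hat l_m)\ge1/h_{k-1},\qquad 1<m<k .
\end{equation}
This is trivial if $h_{k-1}=1/\eps$. Otherwise all gaps of level $k-1$ are at least $1/h_{k-1}$, and
$r_{m-1}+l_m=y_m-y_{m-1}$ is the sum of two of them, which again gives \eqref{eq_sep}.

In the terms of \eqref{eq_paired} with $m\notin\{i-1,i\}$, every denominator includes a pair
$r_{j-1}+l_j$. After truncation these terms are $O(h_{k-1})$, by \eqref{eq_sep}. So $v=b_\eps$
satisfies
\begin{equation}\label{eq_structure}
\begin{gathered}
 v^k_i=R_{i-1}-L_i+O(h_{k-1}),\qquad v^{k-1}_m=O(h_{k-1}),\\
 R_0=L_k=0,\qquad 0\le L_m\le\theta/\hat l_m,\qquad 0\le R_m\le\theta/\hat r_m\qquad(1\le m<k),
\end{gathered}
\end{equation}
where
\begin{equation}\label{eq_LR}
 L_m=\frac{c\,\hat r_m}{\hat l_m(\hat l_m+\hat r_m)},\qquad
 R_m=\frac{c\,\hat l_m}{\hat r_m(\hat l_m+\hat r_m)} .
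\end{equation}

\medskip
\noindent\textbf{Step 2: The drift opens small gaps.}
Since a gap $g$ is a linear function, its drift is $g(v)$. By \eqref{eq_structure},
\[
 l_m(v)=L_m-R_{m-1}+O(h_{k-1}),\qquad r_m(v)=R_m-L_{m+1}+O(h_{k-1}).
\]
Multiply these by $\hat l_m^{-s}$ and $\hat r_m^{-s}$, respectively. For $1<m<k$, both
$1/\hat r_{m-1}$ and $1/\hat l_m$ are at most $h_k$, and one of them is at most $h_{k-1}$. Also
$h_k^sh_{k-1}\le h_kh_{k-1}^s$. So the cross terms $R_{m-1}\hat l_m^{-s}$ and $L_m\hat r_{m-1}^{-s}$,
as well as the error terms, are $O(h_kh_{k-1}^s)$. Thus
\begin{equation}\label{eq_cross}
 \sum_g\hat g^{-s}\,g(v)=\sum_m\bigl(L_m\hat l_m^{-s}+R_m\hat r_m^{-s}\bigr)+O(h_kh_{k-1}^s).
\end{equation}
Moreover, by \eqref{eq_LR},
\begin{equation}\label{eq_average}
 L_m\hat l_m^{-s}+R_m\hat r_m^{-s}
 =c\,\frac{\hat r_m\,\hat l_m^{-p}+\hat l_m\,\hat r_m^{-p}}{\hat l_m+\hat r_m}
 \ \ge\ \frac c2\bigl(\hat l_m^{-p}+\hat r_m^{-p}\bigr),
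\end{equation}
because the weighted average in the middle gives the larger weight to the larger of
$\hat l_m^{-p}$ and $\hat r_m^{-p}$.

\medskip
\noindent\textbf{Step 3: It\^o's formula.}
Let $\phi(a)=\int_0^a\max(u,\eps)^{-s}\,\dd u$ and $\Phi=\sum_g\phi(g)$. The derivative
$\phi'(g)=\hat g^{-s}$ is bounded and Lipschitz. Hence It\^o's formula applies to $\Phi(X_\eps)$
(see \cite[Chapter VI, (1.5), (1.6)]{RY}) and the stochastic integral is a martingale. Each gap
has quadratic variation $2t$, so its second order term is
$\phi''(g)\ge-s\hat g^{-p}\ge-\frac c4\hat g^{-p}$. Together with \eqref{eq_cross} and
\eqref{eq_average} this gives, with $\kappa=c/4$,
\begin{equation}\label{eq_lower}
 \ev\bigl[\Phi(X_\eps(T))-\Phi(X_\eps(0))\bigr]
 \ \ge\ \ev\int_0^T\Bigl(\kappa\sum_g\hat g^{-p}-Ch_kh_{k-1}^s\Bigr)\,\dd t .
\end{equation}
Here and in the next step the integrands are evaluated at $X_\eps(t)$.

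\medskip
\noindent\textbf{Step 4: Induction over the levels.}
We have $0\le\phi'(u)\le u^{-s}$ for $u>0$, and $\phi$ is increasing. Therefore
$\phi(a')-\phi(a)\le\frac1{1-s}+|a'-a|$ whenever $a\ge0$. The gaps of level $k$ are nonnegative at
time $0$, their drifts are $O(h_k)$, and their martingale parts have variance $O(T)$. So the left
side of \eqref{eq_lower} is at most $C+C\,\ev\int_0^Th_k\,\dd t$. Since
$h_k^p\le h_{k-1}^p+\sum_g\hat g^{-p}$ and $h_{k-1}^p\le h_kh_{k-1}^s$, we obtain
\[
 \ev\int_0^Th_k^p\,\dd t\ \le\ C+\ev\int_0^TC\,h_k\,(1+h_{k-1}^s)\,\dd t .
\]
By Young's inequality with the conjugate exponents $p$ and $p/s$, the last integrand is at most
$\frac12h_k^p+C(1+h_{k-1}^p)$. The term $\frac12h_k^p$ can be moved to the left side, which is
finite because $h_k\le1/\eps$. Hence
\[
 \ev\int_0^Th_k^p\,\dd t\ \le\ C+C\,\ev\int_0^Th_{k-1}^p\,\dd t ,
\]
with $C$ independent of $\eps$. As $h_1=0$, this proves \eqref{eq_moment}. \qed

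\subsection{Proof of Proposition \ref{prop_limit}}
By (b) and \eqref{eq_moment}, the drifts $B_\eps(X_\eps)$ are bounded in $L^p(\Omega\times[0,T])$.
Put $A_\eps(t)=\int_0^tB_\eps(X_\eps(u))\,\dd u$. For $t,t'\le T$, H\"older's inequality gives
\[
 |A_\eps(t)-A_\eps(t')|\le|t-t'|^{1-1/p}\,\|B_\eps(X_\eps)\|_{L^p[0,T]},
\]
so the $A_\eps$ are tight in $C([0,\infty),\rr^n)$. Passing to a subsequence and using the Skorokhod
representation, we may assume that $(X_\eps(0),A_\eps,M_\eps)$ converges almost surely to a triple
$(X(0),A,W)$. The limits are continuous, so $X_\eps\to X:=X(0)+A+W$ locally uniformly.

If $X(t)\notin\GGo$, then $h_N(X_\eps(t))\to\infty$. By \eqref{eq_moment} and Fatou's lemma, this
happens only on a null set of pairs $(\omega,t)$. In particular $X$, being continuous, stays in
$\GG$. By (b), $B_\eps(X_\eps)\to b(X)$ almost everywhere. The $L^p$ bound upgrades this to
convergence in $L^1(\Omega\times[0,T])$, and therefore $A(t)=\int_0^tb(X(u))\,\dd u$.

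Finally, by the $L^2$ bound in (a) the martingale property passes to the limit: $W$ is a martingale
in the filtration generated by $(X,W)$. By L\'evy's characterization it is a Brownian motion in
this filtration. \qed

\section{Convergence to multilevel Dyson Brownian motion}\label{sec_conv}

In this section we prove Theorem \ref{thm_conv}. We first recall the chain of
\cite[Section 2.3]{GS}. Its states are sequences of Young diagrams $\lambda^1,\dots,\lambda^N$, where
$\lambda^k$ has at most $k$ rows and $\lambda^k_{j+1}\le\lambda^{k-1}_j\le\lambda^k_j$. Write
$\lambda=\lambda^k$ and $\mu=\lambda^{k-1}$, with $\lambda^0=\emptyset$. If $\lambda^+$ is obtained
from $\lambda$ by adding a box and still interlaces with $\mu$, then $\lambda$ jumps to $\lambda^+$ at
rate
\begin{equation}\label{eq_Jack}
 \varphi_{\lambda^+/\lambda}\;\psi_{\lambda^+/\mu}\big/\psi_{\lambda/\mu}.
\end{equation}
If the jump breaks the interlacing with $\lambda^{k+1}$, a box is added at once to the same row of
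$\lambda^{k+1}$, and so on upwards. This is called pushing. In \eqref{eq_Jack}, $\varphi$ and $\psi$
are the Pieri and branching coefficients of Jack polynomials
\cite[Chapter VI, (6.24) and Section 10]{M}. For a box added in row $j$,
\[
 \varphi_{\lambda^+/\lambda}=\theta\prod_{a<j}\frac{(d_a+c)(d_a-\theta)}{d_a(d_a-1)},\qquad
 d_a=\lambda_a-\lambda_j+\theta(j-a),
\]
and, with $f(u)=\Gamma(u+1)/\Gamma(u+\theta)$,
\[
 \psi_{\lambda/\mu}=\prod_{1\le a\le a'<k}
 \frac{f(\mu_a-\mu_{a'}+\theta(a'-a))\,f(\lambda_a-\lambda_{a'+1}+\theta(a'-a))}
      {f(\mu_a-\lambda_{a'+1}+\theta(a'-a))\,f(\lambda_a-\mu_{a'}+\theta(a'-a))} .
\]

The plan is to use the chain in place of the truncated equation. In Step 1 we show that its drift
has the form \eqref{eq_structure}. In Step 2 we deduce \eqref{eq_moment}, and in Step 3 we apply
Proposition \ref{prop_limit}.

\subsection{Step 1: Rates}
We use the shifted coordinates
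\[
 Z^k_i(t)=\lambda^k_{k+1-i}(t/\theta)-\theta(k+1-i)+k,\qquad
 (X_\eps)^k_i(t)=\eps^{1/2}\bigl(Z^k_i(t/\eps)-t/\eps\bigr).
\]
The difference $X_\eps-Y_\eps$ is a constant of order $\eps^{1/2}$, so it suffices to treat $X_\eps$.
The gaps of $Z$ satisfy $l_m\in c+\zz_{\ge0}$ and $r_m\in1+\zz_{\ge0}$. The particle $x_m$ is blocked
when $l_m=c$, and a jump of $y_m$ pushes $x_{m+1}$ when $r_m=1$.

All gaps of $Z$ are at least $\gamma=\min(c,1)$. We take $\eps<\gamma^2$, so that all gaps of $X_\eps$
exceed $\eps$. Truncation then has no effect on either process. We drop the hats, and
\eqref{eq_sep} remains valid. Note that $h_k(Z)\le1/\gamma$ and
$h_k(X_\eps(t))=\eps^{-1/2}h_k(Z(t/\eps))$.

\begin{lemma}\label{lem_rates}
In the chain $Z$, the particle $x_i$ of level $k$ initiates a jump by $+1$ at rate
\begin{equation}\label{eq_rates}
 q^k_i=\prod_{m=1}^{k-1}\Bigl(1+\frac c{x_i-y_m}\Bigr)\prod_{j\ne i}\Bigl(1-\frac c{x_i-x_j}\Bigr).
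\end{equation}
\end{lemma}

This is a compact form of the product computed in \cite[Section 5.1]{GS}. We include a derivation.

\begin{proof}
If $x_i$ is blocked, the factor $m=i$ in \eqref{eq_rates} vanishes, as it should. Suppose that $x_i$
is not blocked. Up to a factor depending only on $y$, the coefficient $\psi_{\lambda/\mu}$ equals
\[
 \prod_{j<j'}\frac{\Gamma(x_{j'}-x_j-c)}{\Gamma(x_{j'}-x_j)}\
 \prod_{j\le m}\frac{\Gamma(y_m-x_j+1)}{\Gamma(y_m-x_j+1-c)}\
 \prod_{m<j}\frac{\Gamma(x_j-y_m+c)}{\Gamma(x_j-y_m)} .
\]
Increase $x_i$ by one. The last two products are multiplied by $\prod_m(1+c/(x_i-y_m))$. The first
is multiplied by $1-c/(x_i-x_j)$ for each $j<i$, and by $(d-1)/(d-\theta)$ with $d=x_j-x_i$ for each
$j>i$. These numbers $d$ are the $d_a$ in $\varphi_{\lambda^+/\lambda}$, so in \eqref{eq_Jack} each
$j>i$ contributes $(d+c)/d=1-c/(x_i-x_j)$. The time change removes the remaining factor $\theta$.
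\end{proof}

In particular, the total jump rate of $Z$ is bounded by a constant $Q=Q(N,\theta)$. Pair the factors
of \eqref{eq_rates} as in \eqref{eq_paired}. The pairs $m=i-1$ and $m=i$ equal $1+R'_{i-1}$ and
$1-L_i$, where now $R'_0=L_k=0$ and
\begin{equation}\label{eq_LRdisc}
 L_m=\frac{c\,(r_m+c)}{l_m(l_m+r_m)}\in\Bigl[0,\frac c{l_m}\Bigr],\qquad
 R'_m=\frac{c\,(l_m-c)}{r_m(l_m+r_m)}\in\Bigl[0,\frac c{r_m}\Bigr].
\end{equation}
By \eqref{eq_sep} and $h_k\le1/\gamma$, all other factors are $1+O(h_{k-1})$, and
$R'_{i-1}L_i=O(h_{k-1})$. Hence
\[
 q^k_i=1+R'_{i-1}-L_i+O(h_{k-1}).
\]
Let $1+v^k_i$ be the total rate at which $Z^k_i$ jumps, pushes included. Then $v^1_1=0$ and
\[
 1+v^k_i=q^k_i+\mathbf 1_{\{i>1,\ r_{i-1}=1\}}\,(1+v^{k-1}_{i-1}).
\]
If $v^{k-1}=O(h_{k-1})$, the last two displays show that \eqref{eq_structure} holds with
$R_m=R'_m+\mathbf 1_{\{r_m=1\}}$, and then $v^k=O(h_k)$. By induction both statements hold for
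every $k\ge2$.

\subsection{Step 2: Inverse gaps}
Let $s\in(0,1/2]$, to be chosen below, and $p=1+s$. The derivation of \eqref{eq_cross} used only
\eqref{eq_sep} and \eqref{eq_structure}, so \eqref{eq_cross} holds for $Z$. The counterpart of
\eqref{eq_average} is
\begin{equation}\label{eq_avdisc}
 L_ml_m^{-s}+R_mr_m^{-s}\ \ge\ 2\kappa\,(l_m^{-p}+r_m^{-p}),\qquad\kappa=\frac c{20\theta^2}.
\end{equation}
Indeed, if $l_m\ge2c$, the quantities in \eqref{eq_LRdisc} are at least half of those in
\eqref{eq_LR}, and \eqref{eq_avdisc} follows from \eqref{eq_average}. If $l_m<2c$, then
$L_m\ge c/(2l_m)$. In this case also $r_m\ge1\ge l_m/(2\theta)$, so that
$l_m^{-p}+r_m^{-p}\le5\theta^2l_m^{-p}$, and \eqref{eq_avdisc} follows again.

Take $\phi(a)=a^{1-s}/(1-s)$ and $\Phi=\sum_g\phi(g)$, summed over the gaps of level $k$. A
transition of $Z$ changes a gap from $g$ to some $g'\ge\gamma$ with $|g'-g|\le1$. Thus
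$\min(g,g')\ge\gamma g/2$, and Taylor's formula gives
\[
 \phi(g')-\phi(g)\ \ge\ g^{-s}(g'-g)-2s\gamma^{-2}g^{-p}.
\]
Fix $s$ so small that $2s\gamma^{-2}Q\le\kappa$. By \eqref{eq_cross} and \eqref{eq_avdisc}, the
generator $\mathcal A$ of $Z$ satisfies
\[
 \mathcal A\Phi\ \ge\ \sum_gg^{-s}g(v)-\kappa\sum_gg^{-p}\ \ge\ \kappa\sum_gg^{-p}-Ch_kh_{k-1}^s .
\]
The function $\Phi$ is homogeneous of degree $2-p$ in the gaps, and the right side is homogeneous
of degree $-p$. So this inequality is unchanged by the diffusive rescaling. The rates and the
increments of $\Phi$ are bounded, so Dynkin's formula applies and yields \eqref{eq_lower} for
$X_\eps$.

Since $v$ is a function of the gaps, we can write
\[
 X_\eps(t)=X_\eps(0)+\int_0^tB_\eps(X_\eps(u))\,\dd u+M_\eps(t),\qquad
 B_\eps(z)=\eps^{-1/2}\,v(\eps^{-1/2}z).
\]
Here $B^k_\eps=O(h_k)$, and $M_\eps$ is a martingale with $\ev|M_\eps(t)|^2\le nQt$. These are all the
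inputs of Step 4 in Section \ref{sec_gaps}, which therefore gives \eqref{eq_moment}.

\subsection{Step 3: SDE for subsequential limits}
It remains to check the convergence of the drift and of the noise in Proposition \ref{prop_limit}.
Let states $z_\eps$ converge to $z\in\GGo$. Then all gaps of $\eps^{-1/2}z_\eps$ are of order
$\eps^{-1/2}$. For small $\eps$ no push is possible, so $v^k_i=q^k_i-1$, and expanding
\eqref{eq_rates} gives $B_\eps(z_\eps)\to b(z)$. This proves (b).

The predictable covariation of two coordinates of $M_\eps$ grows at the rate at which the two
corresponding particles of $Z$ jump together. For a single particle this rate is
$1+v^k_i=1+O(h_N(Z))$. For two different particles it is at most $Q$ and vanishes unless some gap
equals $1$, so it is $O(h_N(Z))$. By \eqref{eq_moment}, for $t\le T$,
\[
 \ev\bigl|\langle M_\eps\rangle(t)-t\,\mathrm{Id}\bigr|
 \ \le\ C\eps^{1/2}\,\ev\int_0^Th_N(X_\eps(u))\,\dd u\ \longrightarrow\ 0 .
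\]
The martingale central limit theorem \cite[Theorem 7.1.4]{EK} states that martingales started at
zero converge in law to a standard Brownian motion if their jumps tend to zero uniformly and their
predictable covariations are continuous and tend to $t\,\mathrm{Id}$ in probability for each $t$.
The jumps of $M_\eps$ are $O(\eps^{1/2})$, so (a) follows.

By Proposition \ref{prop_limit}, every sequence $\eps\downarrow0$ has a subsequence along which
$X_\eps$ converges to a solution of \eqref{eq_SDE} with initial distribution $\nu$. By Theorem
\ref{thm_main} all these limits have the same law. This proves Theorem \ref{thm_conv}. \qed

\end{document}
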